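\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newcommand{\CN}{{\cal N}}
\newcommand{\Det}{{\rm Det}\,}
\newcommand{\ex}{{\bf e}}
\newcommand{\one}{{\bf 1}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\topic}[1]{\vspace{1em}\noindent{\it #1}\par\nopagebreak\vspace{0.5em}}

\begin{document}

\begin{center}
{\Large\it Periodic Trajectories of Anosov C-systems\\ of Large Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent
An Anosov C-system of entropy $h$ on a torus has asymptotically $e^{nh}$ points of period $n$. For the MIXMAX matrices the deviation from this law has been calculated in the lowest dimensions and examined numerically in several higher ones. We derive a formula which holds for all periods at once, with relative error $O(1/N)$ in dimension $N$. The main correction to $e^{nh}$ is a Jacobi theta function of modulus $(1+i\sqrt3)\,n/N$, and the exponential law sets in precisely when $n/N\to\infty$. We find the next to leading exponent and its prefactor. They depend on $N$ modulo six, which explains the beating observed in every sixth dimension. We also prove that the matrix with special parameter $s=-1$ is a C-system for every $N\ge3$, and that for $s=0$ the only exception is $N=5$.

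\section{\it Introduction}

An integer $N\times N$ matrix $T$ of determinant one acts on the torus $\mathbb R^N/\mathbb Z^N$ by $w\to Tw$ (mod 1). This automorphism is a C-system exactly when none of its eigenvalues $\lambda_i$ has modulus one \cite{anosov}. Its entropy $h$ and the number $\CN_n$ of solutions of $T^nw=w$ are then \cite{anosov,smale,bowen}
\begin{equation}
h=\sum_{|\lambda_i|>1}\ln|\lambda_i|,\qquad \CN_n=|\Det(T^n-1)|=\sum_{l|n}l\,\pi(l),
\end{equation}
where $\pi(l)$ counts the irreducible trajectories, those of least period $l$. Let $\chi_i$ be whichever of $\lambda_i$, $1/\lambda_i$ lies inside the unit circle. G\"orlich, Kalomenopoulos, K.~Savvidy and G.~Savvidy \cite{gkss} used the product
\begin{equation}\label{prod}
\CN_n=e^{nh}\prod_i(1-\chi_i^n)
\end{equation}
to write the deviation from the exponential law as
\begin{equation}\label{old}
\CN_n-e^{nh}=c(n)\,e^{nh'},\qquad h'=h+\ln\max_i|\chi_i|.
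\end{equation}
They applied it to the matrices of the MIXMAX generator \cite{akopov,ks},
\begin{equation}\label{matrix}
T=\begin{pmatrix}
1&1&1&1&\dots&1\\
1&2&1&1&\dots&1\\
1&3+s&2&1&\dots&1\\
1&4&3&2&\dots&1\\
&&\dots&&&\\
1&N&N-1&N-2&\dots&2
\end{pmatrix},\qquad N\ge3,\quad s\in\mathbb Z,
\end{equation}
with $s=-1$. They calculated $c(n)$ in dimensions two and three. In higher dimensions they found numerically damped oscillations, steady oscillations and, in roughly every sixth dimension, beating.

Formula (\ref{old}) leaves $h'$ and $c(n)$ expressed through unknown eigenvalues, and it does not tell how large $n$ must be in a given dimension. The information available on the spectrum does not settle this. A recursion for the characteristic polynomial is stated in \cite{ks}. A limiting curve for the eigenvalues is given, without derivation, in \cite{ss}. It leads to an integral for $h/N$, evaluated there as $2/\pi$ and more accurately in \cite{gs} as $4.06/2\pi$. This curve crosses the unit circle, so it determines neither $h'$ nor the validity of the C-condition, which in \cite{ks,ss} is checked for individual pairs $(N,s)$.

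{\it Our aim is to find $\CN_n$ and $\pi(n)$ uniformly in both the period and the dimension.} We fix an integer $s\ne-2$; for $s=-2$ the matrix has the eigenvalue one. Write $\ex(v)=e^{2\pi iv}$, let $\{t\}$ be the fractional part, and let $B_1(t)=t-\frac12$, $B_2(t)=t^2-t+\frac16$. Put
\begin{equation}\label{const}
\rho=e^{i\pi/3},\quad g_0=\frac{1-s+\rho}{6},\quad
\alpha=\frac1{2\pi}\Big(\arg g_0-\frac{\ln|g_0|}{\sqrt3}\Big),\quad
\delta=\Big\{\alpha+\frac N6\Big\},
\end{equation}
and $d=\min(\delta,1-\delta)$. For $0\le a<1$, real $b$ and $\Im\tau>0$ consider the theta product
\begin{equation}
\Pi(a,b|\tau)=\prod_{k\ge0}\big|1-\ex\big((k+a)\tau+b\big)\big|\,\big|1-\ex\big((k+1-a)\tau-b\big)\big|,
\end{equation}
and define
\begin{equation}\label{theta}
\Theta=\Pi(\delta,\xi|\tau)^2,\qquad \tau=(1+i\sqrt3)\frac nN,\qquad
\xi=\frac n3+\frac{2\ln|g_0|}{\sqrt3\,\pi}\,\frac nN .
\end{equation}
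We shall prove the following three statements. The constants in all $O$-terms depend only on $s$.

\medskip\noindent
{\bf I.} {\it There is $N_0(s)$ such that for $N\ge N_0(s)$ the matrix (\ref{matrix}) is a C-system and, for all $n\ge1$,
\begin{equation}\label{main}
\CN_n=e^{nh}\;\Theta\;e^{NU_n+V_n}\,\big(1+O(1/N)\big).
\end{equation}
The numbers $U_n=O(n^{-2})$ and $V_n=O(n^{-1})$ are given by (\ref{UV}) and do not depend on $N$. The same formula holds for $n\pi(n)$.}

\medskip\noindent
{\bf II.} {\it For $N\ge N_0(s)$ we have $0<d<\frac12$, and the two exponents are
\begin{align}
h&=\kappa N+h_0+\frac1N\Big(\frac{2\ln^2|g_0|}{\sqrt3\,\pi}-2\sqrt3\,\pi B_2(\delta)\Big)+O(N^{-2}),\label{entropy}\\
h'&=h-\frac{2\sqrt3\,\pi\,d}{N}+O(N^{-2}),\label{gap}
\end{align}
with $\kappa=0.6461\ldots$ and $h_0$ given by (\ref{kappa}). The prefactor $c(n)$ is given by (\ref{cn}) for all $n\ge N$.}

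\medskip\noindent
{\bf III.} {\it For $s=-1$ the matrix is a C-system for every $N\ge3$. For $s=0$ it is a C-system if and only if $N\ne5$. In all these C-systems $\CN_n$ satisfies (\ref{main}) with an absolute constant in the error term.}

\medskip
In particular $\CN_n\sim e^{nh}\Theta$ when $N\to\infty$ and $n/\sqrt N\to\infty$. We do not compute $N_0(s)$ or the constants in the $O$-terms, and we do not treat the three-parameter matrices of \cite{ss}.

Several ideas come from other subjects. Theta functions are the known finite size corrections of the dimer model \cite{ferdinand}. Kenyon, Sun and Wilson \cite{ksw} obtain them for double products of a fixed function over subgroups of the two-torus of bounded shape. Our $\CN_n$ is not such a product, and the shape $n/N$ in (\ref{main}) is unrestricted. The comparison of competing $N$-th powers in a polynomial goes back to \cite{bkw}. Corrections which are periodic in the degree, as in (\ref{entropy}), are known for Mahler measures of trinomials and related polynomials \cite{boyd,condon}.

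In the second section we calculate the characteristic polynomial, its behaviour on the unit circle and the entropy. The third section proves (\ref{main}) for $n\le N$. In the fourth section we locate the eigenvalues near the unit circle and treat the periods $n\ge N$. Statement III is proved in the Appendix.

\section{\it Counting Periodic Trajectories}

Let $P(z)=\Det(1-zT)$. Factorising $1-\lambda_i^n$ and using Jensen's formula we have
\begin{equation}\label{jensen}
\CN_n=\prod_{z^n=1}|P(z)|,\qquad h=\frac1{2\pi}\int_{-\pi}^{\pi}\ln|P(e^{i\phi})|\,d\phi .
\end{equation}
Thus $\ln\CN_n-nh=E_n[\ln|P(e^{i\phi})|]$, where
\begin{equation}
E_n[f]=\sum_{-n/2<j\le n/2}f(2\pi j/n)-\frac n{2\pi}\int_{-\pi}^{\pi}f(\phi)\,d\phi .
\end{equation}
In what follows $c_0$ is a positive constant, depending on $s$, which may decrease from line to line.

\topic{The Characteristic Polynomial}

Let $\one$ denote a column of ones and $S$ the lower shift matrix of size $N-1$. Then
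\[
T=\one\one^{\top}+(0\oplus K),\qquad K=(1-S)^{-2}+s\,e_2e_1^{\top}.
\]
The matrix $K$ is triangular with unit diagonal, so the determinant formula for a rank one perturbation gives
\[
P(z)=(1-z)^{N-1}\big[1-z-z\,\one^{\top}(1-zK)^{-1}\one\big].
\]
Put $R=(1-S)^2\big((1-S)^2-z\big)^{-1}$. Since $e_1^{\top}Re_2=0$, we have $(1-zK)^{-1}=R+zs\,Re_2e_1^{\top}R$. With $z=u^2$, and with $[v^k]$ denoting a Taylor coefficient, the required sums of matrix elements are $e_1^{\top}R\one=1/(1-z)$ and
\begin{align*}
\one^{\top}R\one&=[v^{N-2}]\,\frac1{(1-v)^2-u^2}=\frac{(1-u)^{1-N}-(1+u)^{1-N}}{2u},\\
\one^{\top}Re_2&=[v^{N-3}]\,\frac{1-v}{(1-v)^2-u^2}=\frac{(1-u)^{2-N}+(1+u)^{2-N}}{2}.
\end{align*}
Collecting the terms we obtain a closed form of the polynomial described recursively in \cite{ks}:
\begin{equation}\label{P}
\begin{split}
P(u^2)&=(1-u^2)^N-(1+u)^Ng(u)-(1-u)^Ng(-u),\\
g(u)&=\frac{u(1+u+su^3)}{2(1+u)^2}.
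\end{split}
\end{equation}
In particular $P(1)=-2^{N-3}(s+2)$, and $g(\rho)=g_0$.

The function $g$ has no zero on the half circle $|u|=1$, $\Re u\ge0$. Indeed, a zero would give $|s|=|1+u|\in[\sqrt2,2]$, hence $u=1$ and $s=-2$.

We also need an arithmetic fact: {\it the number $\alpha$ is irrational}. The rational number $|g_0|^2=(s^2-3s+3)/36$ differs from one, because its numerator is odd. By (\ref{const}),
\[
\exp\Big(\frac i{\sqrt3}\ln|g_0|^2\Big)=\frac{g_0}{\bar g_0}\,e^{-4\pi i\alpha}.
\]
The Gelfond--Schneider theorem \cite{baker} says that every value of $a^b$ is transcendental when $a\ne0,1$ is algebraic and $b$ is algebraic and not rational. The left side is therefore transcendental, whereas the right side would be algebraic for rational $\alpha$. It follows that $\delta$ takes six values, none equal to $0$ or $\frac12$.

\topic{Behaviour on the Unit Circle}

As $|P(e^{i\phi})|$ is even, take $0\le\phi\le\pi$ and put $u=e^{i\phi/2}$, $x=\phi-2\pi/3$. The modulus $|1-u|$ passes through one at $x=0$, where $u=\rho$. In terms of $Z=(1-u)^N/g(u)$, formula (\ref{P}) gives
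\begin{equation}\label{two}
P=\begin{cases}
-(1+u)^Ng(u)\,\big[1-Z+O(3^{-N/2})\big],&x<0,\\[2pt]
(1-u^2)^N\,\big[1-Z^{-1}+O(2^{-N/2})\big],&x\ge0.
\end{cases}
\end{equation}
Near $x=0$ we have $\log(\rho(1-u))=\beta x+O(x^2)$ with $\beta=(\sqrt3+i)/4$. We therefore compare $Z$ with
\begin{equation}\label{Z0}
Z_0(x)=\frac{e^{N\beta x}}{\rho^Ng_0}=e^{N\beta(x-x_*)-2\pi i\delta},\qquad
x_*=\frac{4\ln|g_0|}{\sqrt3\,N}.
\end{equation}
Let $(Y,Y_0)=(Z,Z_0)$ for $x<0$ and $(Y,Y_0)=(Z^{-1},Z_0^{-1})$ for $x\ge0$. Define $H(x)=\ln|1-Y_0(x)|$ on the whole real line.

The derivative of $\ln|1-u|$ is $\frac14\cot(\phi/4)\ge\frac14$, so both $Y$ and $Y_0$ are $O(e^{-N|x|/4})$. In a fixed neighbourhood of $x=0$ their logarithms differ by $O(Nx^2+|x|)$, and hence
\[
Y-Y_0=O\big((Nx^2+|x|)e^{-N|x|/4}\big)=O\big(N^{-1}e^{-N|x|/8}\big).
\]
Outside this neighbourhood the last bound holds for $Y$ and $Y_0$ separately.

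As a function of $Nx$, the quantity $1-Y_0$ depends only on $N$ modulo six and tends to one at infinity. Neither $1-Z_0$ nor $1-Z_0^{-1}$ has a real zero, because $|Z_0|=1$ only at $x_*$, where $Z_0=\ex(-\delta)\ne1$. Thus $|1-Y_0|\ge c_0$ and $H(x)=O(e^{-N|x|/4})$.

We may now take logarithms in (\ref{two}). Define the continuous even functions
\begin{equation}
\big(F(\phi),G(\phi)\big)=\begin{cases}
\big(\ln(2\cos\frac\phi4),\ \ln|g(e^{i\phi/2})/g_0|\big),&|\phi|<2\pi/3,\\[2pt]
\big(\ln|2\sin\frac\phi2|,\ 0\big),&2\pi/3\le|\phi|\le\pi.
\end{cases}
\end{equation}
For large $N$, and with $x=|\phi|-2\pi/3$, we have proved
\begin{equation}\label{layer}
\ln|P(e^{i\phi})|=NF(\phi)+G(\phi)+1_{x<0}\ln|g_0|+H(x)+O\big(N^{-1}e^{-N|x|/8}\big).
\end{equation}
Since $F\ge\ln\sqrt3$, it follows that
\begin{equation}\label{lower}
|P(e^{i\phi})|\ge c_0\,3^{N/2}.
\end{equation}
{\it Hence the C-condition holds for all large $N$.}

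\topic{The Entropy}

Split $H=H_*+D$, where $H_*$ equals $\ln|1-Z_0|$ for $x\le x_*$ and $\ln|1-Z_0^{-1}|$ for $x>x_*$. With $t^+=\max(t,0)$ the remainder is
\begin{equation}\label{D}
D=\ell^+-1_{x\ge0}\,\ell,\qquad \ell=\ln|Z_0|=\tfrac{\sqrt3}{4}N(x-x_*).
\end{equation}
The graph of $D$ is a triangle over the segment between $0$ and $x_*$. To integrate $H_*$ we expand the logarithms and use $\sum_{k\ge1}k^{-2}\cos2\pi k\delta=\pi^2B_2(\delta)$ and $\Re\beta^{-1}=\sqrt3$. This gives
\begin{equation}\label{ints}
\int_{\mathbb R}H_*\,dx=-\frac{2\sqrt3\,\pi^2B_2(\delta)}{N},\qquad
\int_{\mathbb R}D\,dx=\frac{2\ln^2|g_0|}{\sqrt3\,N}.
\end{equation}
Now integrate (\ref{layer}) over the circle. The function $H$ occurs twice, its tails are exponentially small, and the error term contributes $O(N^{-2})$. The result is (\ref{entropy}), with
\begin{equation}\label{kappa}
\kappa=\frac1\pi\int_0^\pi F\,d\phi=\frac2\pi\sum_{k\ge1}\frac{\sin(k\pi/3)}{k^2},\qquad
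h_0=\frac1\pi\int_0^{2\pi/3}\ln|g(e^{i\phi/2})|\,d\phi .
\end{equation}
Here we used $F=\ln(2\sin\frac\phi2)-1_{x<0}\ln(2\sin\frac\phi4)$, where the first term has mean zero. The constant $\kappa$ agrees with the numerical value in \cite{gs}. It is twice the logarithmic Mahler measure of $1+x+y$, calculated by Smyth \cite{smyth}.

\section{\it Distribution of Periodic Trajectories for $n\le N$}

We shall apply $E_n$ to each term of (\ref{layer}). The first two terms define the sequences in (\ref{main}):
\begin{equation}\label{UV}
U_n=E_n[F]+\frac{\sqrt3\,\pi}{2n}B_2(\{n/3\}),\qquad V_n=E_n[G].
\end{equation}
As periodic functions, $F$ and $G$ are continuous and piecewise smooth, with corners only at $\pm2\pi/3$, where $F'$ jumps by $\sqrt3/4$. Integration by parts gives the Fourier coefficients
\[
\hat F(m)=-\frac{\sqrt3}{4\pi m^2}\cos\frac{2\pi m}3+O(|m|^{-3}),\qquad \hat G(m)=O(m^{-2}).
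\]
From $E_n[f]=n\sum_{k\ne0}\hat f(kn)$ we get $U_n=O(n^{-2})$ and $V_n=O(n^{-1})$ for all $n\ge1$.

Counting the integers with $|j|<n/3$ gives
\begin{equation}\label{ind}
E_n[1_{x<0}]=2\lceil n/3\rceil-1-2n/3=2B_1(\{-n/3\}).
\end{equation}
For $n\le N$ the nodes of $E_n$ are at least $2\pi/N$ apart, so the error term of (\ref{layer}) contributes $O(1/N)$. The term $H$ contributes $2\tilde E[H]+O(e^{-c_0N})$, where
\[
\tilde E[f]=\sum_{j\in\mathbb Z}f\Big(\frac{2\pi j}n-\frac{2\pi}3\Big)-\frac n{2\pi}\int_{\mathbb R}f\,dx .
\]
This quantity can be calculated exactly.

Let $\tau'=-1/\tau=iN\beta/n$, so that $\Im\tau'=\sqrt3N/4n$. By (\ref{theta}), $\xi=n/3+nx_*/2\pi$. At the $j$-th node we therefore have $Z_0=\ex((\xi-j)\tau'-\delta)$. The nodes $j\le\xi$ and $j>\xi$ supply the two families of factors of a theta product, and together with (\ref{ints}) we find
\begin{equation}\label{EH}
\tilde E[H_*]=\ln\Pi(\{\xi\},-\delta|\tau')+\pi B_2(\delta)\,\Im\tau .
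\end{equation}

We use the following classical properties of the Jacobi and Dedekind functions \cite{chandra}. The function
\[
\Lambda(v|\tau)=e^{-\pi(\Im v)^2/\Im\tau}\,|\vartheta_1(v|\tau)/\eta(\tau)|
\]
is even in $v$, is periodic under $\mathbb Z+\tau\mathbb Z$, and satisfies $\Lambda(v/\tau|\tau')=\Lambda(v|\tau)$. The product expansions of $\vartheta_1$ and $\eta$ give $\Lambda(a\tau+b|\tau)=e^{-\pi B_2(a)\Im\tau}\Pi(a,b|\tau)$ for $0\le a<1$. Since $-(\delta\tau+\xi)/\tau=\xi\tau'-\delta$, these properties imply
\begin{equation}\label{modular}
e^{-\pi B_2(\delta)\Im\tau}\,\Pi(\delta,\xi|\tau)=e^{-\pi B_2(\{\xi\})\Im\tau'}\,\Pi(\{\xi\},-\delta|\tau').
\end{equation}
Thus (\ref{EH}) becomes
\begin{equation}\label{EH2}
\tilde E[H_*]=\tfrac12\ln\Theta+\pi B_2(\{\xi\})\,\Im\tau'.
\end{equation}

It remains to treat $D$. At the $j$-th node $\ell=2\pi(j-\xi)\Im\tau'$, so $\tilde E[D]=2\pi\Phi(\xi)\Im\tau'$, where
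\[
\Phi(t)=\sum_{j\in\mathbb Z}\big[(j-t)^+-1_{j\ge n/3}\,(j-t)\big]-\tfrac12(t-n/3)^2 .
\]
The function $\Phi$ is continuous and vanishes at $t=n/3$. For non-integer $t$,
\[
\Phi'(t)=\lfloor t\rfloor+1-\lceil n/3\rceil-(t-n/3)=-B_1(\{t\})-B_1(\{-n/3\}).
\]
We integrate from $n/3$ to $\xi$ and use $2\pi(\xi-n/3)\Im\tau'=\ln|g_0|$:
\begin{equation}\label{ED}
\tilde E[D]=\pi\big[B_2(\{n/3\})-B_2(\{\xi\})\big]\Im\tau'-B_1(\{-n/3\})\ln|g_0| .
\end{equation}
In the sum of (\ref{EH2}) and (\ref{ED}) the terms with $B_2(\{\xi\})$ cancel. The term with $B_1$, taken twice, cancels the contribution of (\ref{ind}). The term with $B_2(\{n/3\})$, taken twice, completes $NE_n[F]$ to $NU_n$. We arrive at
\[
\ln\CN_n-nh=\ln\Theta+NU_n+V_n+O(1/N),
\]
{\it which is (\ref{main}) for $n\le N$.}

For $n\le N$ the bound $H=O(e^{-N|x|/4})$ also shows that $\tilde E[H]=O(1)$. Hence
\begin{equation}
\ln\frac{\CN_n}{e^{nh}}=-\frac{\sqrt3\,\pi N}{2n}B_2(\{n/3\})+O\Big(1+\frac N{n^2}\Big).
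\end{equation}
The main term equals $-\sqrt3\pi N/12n$ if $3$ divides $n$, and $+\sqrt3\pi N/36n$ otherwise. {\it For $1\ll n\ll N$ the ratio $\CN_n/e^{nh}$ is exponentially small in $N/n$ on the periods divisible by three, and exponentially large on the others.} This is compatible with the logarithmic plots of \cite{gkss}, because $nh$ itself is of order $nN$.

\section{\it Convergence of $\CN_n$ and $e^{nh}$}

For longer periods we shall use the product (\ref{prod}). It requires the positions of the zeros of $P$ near the unit circle, so we now allow $x=\phi-2\pi/3$ to be complex.

\topic{Eigenvalues near the Unit Circle}

The solutions of $Z_0(x)=1$ are
\begin{equation}\label{xk}
x_k=x_*+\frac{2\pi(1+i\sqrt3)(k+\delta)}N,\qquad k\in\mathbb Z .
\end{equation}
Because $\delta$ takes only six values, all in $(0,1)$, both $|x_k|$ and $|\Im x_k|$ lie between positive constant multiples of $(1+|k|)/N$.

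In a small fixed disc around $x=0$ we have $|1+u|\ge3/2$, and $\varepsilon=g(-u)(1+u)^{-N}$ is $O((2/3)^N)$. There (\ref{P}) takes the exact form
\begin{gather*}
P=(1+u)^Ng(u)\,\big[Z_0(W(x))-1\big],\\
W(x)=\frac1\beta\log\big(\rho(1-u)\big)+\frac1{N\beta}\log\frac{(1-\varepsilon)g_0}{g(u)} .
\end{gather*}
The function $W$ is holomorphic and satisfies
\[
W(x)=x+O\big(|x|^2+|x|/N+(2/3)^N\big),\qquad W'(x)=1+O(|x|+1/N).
\]
Choose $r$ small and then $N$ large, so that $|W'-1|\le\frac14$ for $|x|\le r$. Then $W$ is injective on this disc, and by Rouch\'e's theorem its image contains the disc of radius $r/2$. The zeros of $P$ in $|x|<r$ are therefore simple. They are the points $\hat x_k=W^{-1}(x_k)$, where $k$ runs over a set $I$ containing all $|k|\le c_0N$.

For $k\in I$ we have $|x_k|\le2r$. Also $|\hat x_k|\le2|x_k|$, since $|W(x)-W(0)|\ge\frac34|x|$ and $W(0)$ is exponentially small. The estimate for $W$ now gives $\hat x_k-x_k=O(|x_k|^2)$, with a constant independent of $r$. If $r$ is small enough, this yields
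\begin{equation}\label{shift}
\hat x_k-x_k=O\Big(\frac{(1+|k|)^2}{N^2}\Big),\qquad |\hat x_k-x_k|\le\tfrac1{10}|\Im x_k| .
\end{equation}

On a complex neighbourhood of the segment $0\le\phi\le2\pi/3-r/2$, the ratio $P/(1+u)^N$ tends uniformly to $-g(u)\ne0$. On a complex neighbourhood of $2\pi/3+r/2\le\phi\le\pi$, the ratio $P/(1-u^2)^N$ tends uniformly to one. Consequently, {\it apart from $z_k=e^{i(2\pi/3+\hat x_k)}$, $k\in I$, and their complex conjugates, all zeros of $P$ satisfy $|\ln|z||\ge c_0$.}

\topic{Periods $n\ge N$}

By (\ref{shift}), $\Im\hat x_k$ has the sign of $k+\delta$. Taking the upper sign below for $k\ge0$ and the lower sign for $k<0$, we obtain from (\ref{prod}) and (\ref{theta})
\begin{align*}
\ln\CN_n-nh&=2\sum_{k\in I}\ln\big|1-e^{\pm in(2\pi/3+\hat x_k)}\big|+O(Ne^{-c_0n}),\\
\ln\Theta&=2\sum_{k\in\mathbb Z}\ln\big|1-e^{\pm in(2\pi/3+x_k)}\big| .
\end{align*}
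On the segment from $x_k$ to $\hat x_k$ the exponential has modulus at most $e^{-c_0(1+|k|)n/N}\le e^{-c_0}$. The two $k$-th terms thus differ by
\[
O\big(nN^{-2}(1+|k|)^2e^{-c_0(1+|k|)n/N}\big).
\]
The terms with $k\notin I$ contribute $O(e^{-c_0n})$ in total. Summing over $k$ and decreasing $c_0$ we get
\begin{equation}\label{long}
\ln\CN_n-nh=\ln\Theta+O\big(N^{-1}e^{-c_0n/N}\big),\qquad n\ge N .
\end{equation}
In this range $NU_n+V_n=O(1/N)$. {\it Thus (\ref{main}) holds for all periods.}

To pass to irreducible trajectories, let $l$ be a proper divisor of $n$, so that $l\le n/2$. By (\ref{jensen}) and (\ref{lower}), for large $N$,
\[
\CN_n/\CN_l\ge(c_0\,3^{N/2})^{n-l}\ge e^{nN/4}.
\]
A point counted by $\CN_n$ but not by $n\pi(n)$ is counted by some such $\CN_l$. Hence $0\le1-n\pi(n)/\CN_n\le ne^{-nN/4}$, which completes the proof of I.

\topic{The Exponent $h'$ and the Prefactor}

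Order the indices $0,-1$ as $k_1,k_2$, so that $|k_1+\delta|=d$ and $|k_2+\delta|=1-d$. Put $\gamma_j=|\Im\hat x_{k_j}|$ and $\varphi_j=2\pi/3+\Re\hat x_{k_j}$. Formulas (\ref{xk}) and (\ref{shift}) give, up to errors $O(N^{-2})$,
\begin{equation}\label{freq}
\gamma_1=\frac{2\sqrt3\,\pi d}N,\quad \gamma_2=\frac{2\sqrt3\,\pi(1-d)}N,\quad
\varphi_j=\frac{2\pi}3+x_*+\frac{2\pi(k_j+\delta)}N .
\end{equation}
For every other $k\in I$ we have $|k+\delta|\ge1+d\ge3d$, and (\ref{shift}) implies
\[
|\Im\hat x_k|-2\gamma_1\ge\big(0.9-\tfrac{2.2}3\big)|\Im x_k|\ge0.16\,|\Im x_k| .
\]
Since $d<\frac12$, exactly one conjugate pair of eigenvalues is closest to the unit circle when $N$ is large. Thus $h-h'=\gamma_1$, which is (\ref{gap}).

For $n\ge N$ the last inequality shows that the $|\chi_i|^n$ outside the first two pairs have total $O(e^{-2n\gamma_1})$. In particular $\Sigma=\sum_i|\chi_i|^n=O(e^{-n\gamma_1})$. The nonlinear terms of the product (\ref{prod}) are bounded by $e^\Sigma-1-\Sigma=O(\Sigma^2)$. Therefore, uniformly for $n\ge N$,
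\begin{equation}\label{cn}
c(n)=-2\cos n\varphi_1-2e^{-n(\gamma_2-\gamma_1)}\cos n\varphi_2+O(e^{-n\gamma_1}).
\end{equation}
This completes the proof of II. We can now account for the three patterns reported in \cite{gkss}.

\medskip\noindent{\it Damped oscillations.}
This pattern, seen for $N=4$ and $N=8$, requires the eigenvalue closest to the unit circle to be real. We have shown that this happens in at most finitely many dimensions.

\medskip\noindent{\it Oscillations.}
In every large dimension $c(n)+2\cos n\varphi_1\to0$ as $n\to\infty$. Hence $\limsup|c(n)|=2$, and the exponent $h'$ cannot be lowered.

\medskip\noindent{\it Beating.}
By (\ref{freq}) the two frequencies in (\ref{cn}) differ by $2\pi/N+O(N^{-2})$, so one beat lasts $N+O(1)$ steps. During this time the second oscillation is damped by a factor which tends to $e^{-2\sqrt3\pi(1-2d)}$. For $s=-1$,
\[
\alpha=\frac1{2\pi}\Big(\arctan\frac{\sqrt3}5+\frac1{\sqrt3}\ln\frac6{\sqrt7}\Big)=0.1283\ldots,
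\]
and the resulting values are listed in Table \ref{tab}. {\it The second oscillation keeps a substantial part of its amplitude over a full beat only for $N\equiv2$ (mod 6).} This class contains the example $N=14$ of \cite{gkss}.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lcccccc@{}}
\toprule
$N$ mod 6&0&1&2&3&4&5\\
\midrule
$d$&0.128&0.295&0.462&0.372&0.205&0.038\\
$\lim N(h-h')$&1.40&3.21&5.02&4.04&2.23&0.42\\
damping per beat&0.0003&0.012&0.43&0.061&0.0016&0.00004\\
\bottomrule
\end{tabular}
\caption{Rounded values of $d$, $2\sqrt3\pi d$ and $e^{-2\sqrt3\pi(1-2d)}$ for $s=-1$.}
\label{tab}
\end{table}

\topic{The Onset of the Exponential Law}

Let $N\to\infty$ and $n/N\to t\in(0,\infty)$, with $N$ fixed modulo six and $n$ fixed modulo three. Then (\ref{main}) gives
\begin{equation}\label{limit}
\frac{\CN_n}{e^{nh}}\ \longrightarrow\
\Pi\Big(\delta,\ \frac n3+\frac{2t\ln|g_0|}{\sqrt3\,\pi}\ \Big|\ (1+i\sqrt3)\,t\Big)^2 .
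\end{equation}
We deduce that, for a sequence $n=n(N)$, {\it the quantity $\sup_{m\ge n}|\CN_me^{-mh}-1|$ tends to zero if and only if $n/N\to\infty$.}

Sufficiency follows from (\ref{cn}) and (\ref{freq}). Conversely, suppose that the supremum tends to zero while $n/N\le t_0$ along a subsequence, which we may take in one class modulo six. Then the limit (\ref{limit}) on the periods divisible by three equals one for all $t>t_0$. It is real analytic in $t>0$, so it equals one identically. But as $t\to0$ we have $\Im\tau'\to\infty$ and $B_2(\{\xi\})\to\frac16$, and (\ref{modular}) shows that this function tends to zero. This is a contradiction.

\section*{\it Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove III, so $s=-1$ or $s=0$. Recall that $P(1)\ne0$.

\topic{Dimensions $N=3,4$}

A zero of $P$ on the unit circle is also a zero of $z^NP(1/z)$. From (\ref{P}),
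\begin{align*}
N=3:&\quad P(z)+z^3P(1/z)=-(2+s)\,z(1+z),&&P(-1)=10-s,\\
N=4:&\quad P(z)-z^4P(1/z)=(s-3)\,z(1-z^2),&&P(-1)=18 .
\end{align*}
Hence there is no such zero.

\topic{Higher Dimensions}

Suppose that $P(u^2)=0$ with $u=e^{i\theta}$ and $0<\theta\le\pi/2$. Put $t=|1-u|$ and $y=t^2$, so that $|1+u|^2=4-y$. The equation (\ref{P}) reads
\begin{equation}\label{eqn}
(1-u)^N(1-\varepsilon)=g(u),\qquad \varepsilon=g(-u)(1+u)^{-N}.
\end{equation}
Outside the range $\pi/4<\theta<\pi/3$, that is $2-\sqrt2<y<1$, we shall see that the moduli of the two sides differ. Inside this range put $\sigma=\pi/6-\theta/2$. Then $\arg(1-u)=-\pi/3-\sigma$, and the modulus and phase of (\ref{eqn}) give
\begin{gather}
-N\ln t=\ln|1-\varepsilon|-\ln|g|,\label{mod}\\
\Omega:=N\sigma+\arg g-\arg(1-\varepsilon)\equiv-N\pi/3\pmod{2\pi}.\label{phase}
\end{gather}
Moreover $-\ln t=\int_{\theta/2}^{\pi/6}\cot v\,dv$, whence
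\begin{equation}\label{cot}
\sqrt3\,\sigma<-\ln t<\sigma\cot(\theta/2)<(1+\sqrt2)\,\sigma .
\end{equation}

\medskip\noindent{\it The case $s=-1$, $N\ge5$.}
Here $g=(1+u-u^3)/(2(4-y))$, and
\[
|g|=\frac{\sqrt{1+y(4-y)(3-y)}}{2(4-y)},\qquad
|\varepsilon|=\frac{\sqrt{1+y(4-y)(y-1)}}{2y\,(4-y)^{N/2}} .
\]

If $1\le y\le2$, then $|g|\le\frac34$ and $|\varepsilon|\le\sqrt5/2^{7/2}<\frac14$. The left side of (\ref{eqn}) is then too large.

If $y\le2-\sqrt2<0.59$, then $(4-y)(3-y)>8$ and $|g|\ge\sqrt{1+8y}/8\ge3t/8$. The left side has modulus at most $t(y^2+y/31)<0.37\,t$, which is too small.

In the remaining range both $|g|$ and $y(4-y)^{5/2}$ increase with $y$. This gives $1/\sqrt8<|g|<\sqrt7/6$ and $|\varepsilon|<0.04$, so $|\arg(1-\varepsilon)|<0.041$. By (\ref{mod}), $0.77<-N\ln t<1.08$, and by (\ref{cot}), $0.31<N\sigma<0.624$. Further,
\begin{align*}
\Re(1+u-u^3)&=1+4\cos\theta\sin^2\theta\ge1+\sqrt2,\\
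\Im(1+u-u^3)&=-2\sin\theta\cos2\theta\in(0,\sqrt3/2),
\end{align*}
so that $0<\arg g<0.36$. Altogether $0.26<\Omega<1.025<\pi/3$. This contradicts (\ref{phase}), which requires $\Omega$ to be a multiple of $\pi/3$.

\medskip\noindent{\it The case $s=0$.}
For $N=5$ the polynomial $P=(1-z)^5-4z(1+z)$ vanishes at $z=i$, so the C-condition fails. Let $N\ge6$. Now
\[
|g|=\frac1{2\sqrt{4-y}},\qquad \arg g=\frac\theta2,\qquad |\varepsilon|=\frac1{2t\,(4-y)^{N/2}} .
\]
If $1\le y\le2$, the left side of (\ref{eqn}) has modulus at least $\frac{15}{16}>|g|$. If $y\le2-\sqrt2$, its modulus is at most $0.59^3+\frac1{54}<\frac14<|g|$.

In the remaining range $\frac14<|g|<1/\sqrt{12}$ and $|\varepsilon|<0.04$. Thus $-N\ln t<1.43$ and $N\sigma<0.826$. The phase
\[
\Omega=(N-1)\sigma+\pi/6-\arg(1-\varepsilon)
\]
then lies in $(0,2\pi/3)$. By (\ref{phase}) we must have $\Omega=\pi/3$ and $N\equiv5$ (mod 6), so $N\ge11$. This improves the bounds to $|\varepsilon|<0.002$, $\theta/2>0.448$ and $\cot(\theta/2)<2.1$. Now (\ref{mod}) gives $-N\ln t>1.24$, and (\ref{cot}) gives $N\sigma>0.59$. Hence $(N-1)\sigma>0.536$ and $\Omega>\pi/6+0.533>\pi/3$, a contradiction.

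\medskip
Finally, for each of the finitely many C-systems with $N<N_0(s)$, the quantities $\ln\CN_n-nh$, $\ln\Theta$, $U_n$ and $V_n$ are bounded in $n$. Enlarging the constant in the error term therefore extends (\ref{main}) for $\CN_n$ to these dimensions. This completes the proof of III.

\end{document}
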